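# Network Diversion on Undirected Graphs in Randomized Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph with two vertices $s,t$ and an edge $b$, Network Diversion asks for the fewest edge deletions after which $s$ and $t$ are still connected, but only through $b$. For undirected graphs, polynomial-time algorithms were known in the planar case, and it was open whether the general case is tractable or NP-hard.

We give a randomized polynomial-time algorithm for all undirected multigraphs. For priced edges, we obtain an exact pseudo-polynomial algorithm and a fully polynomial approximation scheme, both randomized.

## 1 Introduction

The town of Tollbridge owns one truck scale, which stands on a bridge. The council wants every truck that travels from the quarry to the harbor to be weighed, and it wants to close as few roads as possible. Its engineer first computes a minimum cut between quarry and harbor, planning to leave one road of the cut open. Unfortunately, the bridge is not in this cut. She then computes a cheapest cut that does contain the bridge. This cut closes all roads around the quarry and, separately, all roads around one end of the bridge. Now no truck reaches the harbor at all.

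The council needs an *inclusion-minimal* cut through the bridge. Such a cut must separate some vertices while keeping others connected, and ordinary flow techniques do not express the second requirement. The problem is known as Network Diversion [6]. Its complexity on general undirected graphs is stated as open in [2, 3].

### 1.1 Our Contributions

**Theorem 1.** *There is a randomized polynomial-time algorithm that, given a feasible instance of Network Diversion on an undirected multigraph, returns an optimal solution with probability at least $2/3$. It never returns an infeasible solution.*

Thus, the problem is not NP-hard unless NP = RP. The degree of the polynomial is large, and we make no attempt to optimize it. Table 1 lists the consequences for priced edges.

| Problem (undirected) | Previously | This paper (randomized) |
|---|---|---|
| Network Diversion, unit or unary prices | polynomial on planar graphs [1, 2] | polynomial on all graphs |
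| Network Diversion, binary prices | polynomial on planar graphs [2] | fully polynomial $(1+\varepsilon)$-approximation on all graphs |
| Three-terminal connectivity-preserving cut | $O(\log n)$-approximation [7] | both results above |

*Table 1: Overview of Theorem 1 and Corollary 1.*

The proof has three parts. First, optimal solutions for other target edges give a sequence of separators, called *layers*, that an optimal solution has to split. Second, we show how to guess the way a minimal cut splits a typical layer. Third, between two consecutive layers where this guess works, the optimal solution is almost locally minimum, and we find such solutions directly.

### 1.2 Related Work

Curet [6] introduced Network Diversion for directed graphs, where it is NP-hard. Cullenbine, Wood, and Newman [5] solved planar instances with $s$ and $t$ on a common face. Bentert et al. [1] gave a randomized algorithm for all unweighted planar graphs, and Bentert et al. [2] gave a deterministic $O(n\log n)$-time algorithm that allows weights. On general undirected graphs, fixed-parameter tractability in the solution size follows from a theorem of Gavenčiak, Král', and Oum on regular matroids [9]. Connectivity-preserving cuts were studied by Duan and Xu [8] and by Duan [7].

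We use several established ideas. Section 4 is in the spirit of Karger's sampling of near-minimum cuts [12]. It uses Littlestone's multiplicative updates [15] and a leave-one-out argument as in [11]. Section 5 uses region growing [13] and the ellipsoid-based mixing of Carr and Vempala [4]. Our stable bonds resemble the fair cuts of Li et al. [14].

### 1.3 Organization

Section 2 fixes notation and tools, and Section 3 constructs the layers. Sections 4 and 5 contain the two sampling procedures. Section 6 combines them, and Section 7 lists open questions.

## 2 Preliminaries

### 2.1 Network Diversion and Bonds

Graphs are undirected and connected, may have parallel edges and loops, and have $m$ edges. We write $\delta(S)$ for the *cut* formed by the edges leaving $S$, and $d(S)=|\delta(S)|$. For disjoint sets, $e(S,T)$ is the number of edges between them. A *bond* is an inclusion-minimal nonempty cut or, equivalently, a cut with two connected sides.

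> **Network Diversion**
> *Input:* A graph $G=(V,E)$, vertices $s\ne t$, and an edge $b$.
> *Task:* Find a smallest $F\subseteq E$ such that $s$ and $t$ are connected in $G-F$ but not in $G-F-b$.

**Fact 1.** *Every cut is a disjoint union of bonds, and the symmetric difference of two cuts is a cut. Two non-loop edges lie in a common bond if and only if they lie in the same biconnected component.*

Add a new edge $e_1=st$. If $F$ is feasible, then $F\cup\{e_1,b\}$ contains a minimal $s$-$t$-cut, which is a bond through $e_1$ and $b$. Conversely, removing $e_1$ and $b$ from such a bond leaves a feasible set. Hence, we seek a smallest bond through $e_1$ and $b$, and we may assume that $G$ is biconnected.

To *guess* means to choose uniformly among polynomially many options. A procedure aborts if it exceeds its time bound or if an object it expects does not exist.

### 2.2 Layered Graphs

Suppose that each edge has a *level* in $\{1,\dots,k+1\}$. Let $V_\tau^-$ contain the ends of the edges of level at most $\tau$, and let $V_\tau^+$ contain the ends of the other edges. The *layers* are $L_\tau=V_\tau^-\cap V_\tau^+$ for $1\le\tau\le k$. The *trace* of $\delta(S)$ on $L_\tau$ is the unordered partition $\{L_\tau\cap S,\,L_\tau\setminus S\}$. The cut *splits* $L_\tau$ if both parts are nonempty.

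The graph is *layered* if $L_1=\{s,t\}$, $L_k=\{u,v\}$, and it satisfies the **cut condition**: every cut $\delta(S)$ splits at most $d(S)$ layers. A cut is *tight* if it has $k$ edges and splits all $k$ layers.

**Example.** Take a ladder with $k\ge5$ rungs, the first being $st$ and the last $uv$, with $s$ and $u$ on one rail. With suitable levels, the layers are the pairs of ends of the rungs. The rungs form a tight cut. The cut $\delta(\{s,u\})$ also contains $st$ and $uv$ and is smaller, but it splits only two layers.

For $\alpha\le\beta$, an *$[\alpha,\beta]$-path* runs from $V_\alpha^-$ to $V_\beta^+$ and uses only levels in $(\alpha,\beta]$. It meets each $L_\tau$ with $\alpha\le\tau\le\beta$, namely at its last vertex in $V_\tau^-$. Every connected set meeting $V_\alpha^-$ and $V_\beta^+$ contains such a path: take a shortest path between the two.

Let $\mathcal P[\alpha,\beta]$ consist of all one-vertex $[\alpha,\beta]$-paths and a fixed maximum family of edge-disjoint $[\alpha,\beta]$-paths avoiding those vertices.

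**Observation 1.** *Suppose that $S$ contains exactly $i$ members of $\mathcal P[\alpha,\beta]$, none of them a single vertex, and that $j$ edges of $\delta(S)$ have levels in $(\alpha,\beta]$. Then $G[S]$ has at most $i+j$ edge-disjoint $[\alpha,\beta]$-paths.*

*Proof.* At most $i+j$ members meet $S$. Replacing them by more paths inside $S$ would contradict maximality. ∎

### 2.3 Flows and Linear Programming

**Fact 2** (Lovász–Cherkassky; see [16]). *In an undirected capacitated graph with a set of terminals, there is a fractional packing of paths between distinct terminals such that the weight ending at each terminal equals its minimum cut from the other terminals. It can be computed in polynomial time.*

**Fact 3** ([10]; cf. [4]). *Let $Q$ be a nonempty rational polytope with inequalities of polynomial encoding length and a polynomial-time separation oracle. Consider finitely many objects, each with an affine payoff function of polynomial encoding length. Suppose that for every rational $z\in Q$, we can find in polynomial time an object with payoff at least $1$ at $z$. Then we can compute in polynomial time a distribution with expected payoff at least $1/2$ at every $z\in Q$.*

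Indeed, the ellipsoid method collects polynomially many objects whose payoffs cannot all be at most $1/2$ at a point of $Q$. The minimax theorem and a linear program over these objects give the distribution.

## 3 From Bonds to Tight Cuts

Let $D(e)$ be the size of a smallest bond through $e_1$ and $e$, with the convention $D(e_1)=1$. We will compute these values in increasing order. The values below $k$ already determine layers for the next step.

**Lemma 1.** *Let $k\ge2$ and let $f=uv$ satisfy $D(f)\ge k$. From the values $\min(D(e),k)$, we can compute levels that make $G$ layered. The only edge of level $1$ is $e_1$, and the only edge of level $k+1$ is $f$. Moreover:*

1. *For $1\le\tau\le k$, the edges of level at most $\tau$ form a connected graph, and so do the other edges.*
2. *The layers split by a bond with $w$ edges lie in an interval of at most $w$ layers.*
3. *The tight cuts are exactly the bonds with $k$ edges through $e_1$ and $f$.*

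*Proof.* For $\tau<k$, let $R_\tau$ be the edge set of the component of $\{e:D(e)>\tau\}$ that contains $f$. Let $R_k=\{f\}$. These sets are nested, and $R_1=E\setminus\{e_1\}$. Choose the levels so that $R_\tau$ consists of the edges of level above $\tau$.

**Connectivity:** We must show that $E\setminus R_\tau$ is connected, which is clear for $\tau=k$. Let $\tau<k$. An edge $e\ne e_1$ with $D(e)\le\tau$ lies with $e_1$ in a bond of size at most $\tau$. This bond avoids $R_\tau$, so one of its sides is free of $R_\tau$ and connects $e$ to $e_1$. Any other component of $\{e:D(e)>\tau\}$ touches an edge with $D\le\tau$. This proves (1).

**Cut condition:** Let a bond $C$ split $L_\tau$, where $\tau<k$. We claim that
$$D(e)\le\tau+|C|-1\qquad\text{for all }e\in C.$$
This is clear if $e_1\in C$. Otherwise, $C$ separates some vertex of $L_\tau$ from both $s$ and $t$. That vertex is incident to an edge with $D\le\tau$. Thus, there is a bond $C'\ni e_1$ with $|C'|\le\tau$ whose edges have ends on both sides of $C$.

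Contract all edges outside $C\cup C'$. Both sets remain bonds. They lie in the same biconnected component, since otherwise the ends of $C'$ would be connected without using $C$. So $C\cup C'$ contains a bond through $e_1$ and $e$. This bond cannot properly contain $C'$, which proves the claim.

Let $C$ also split $L_{\tau'}$, where $\tau'\ge\tau$. Then it contains an edge of $R_{\tau'}$. The claim gives $\tau'-\tau+1\le|C|-1$ if $\tau'<k$, and $\tau'-\tau+1\le|C|$ if $\tau'=k$. This proves (2). Decomposing a cut into bonds proves the cut condition.

**Tight cuts:** A bond $C$ without $f$ splits at most $|C|-1$ layers. Hence, a tight cut is a single bond, and it contains $e_1$ and $f$. Conversely, suppose that a bond through $e_1$ and $f$ did not split $L_\tau$. Then its edges of level at most $\tau$ would form a smaller nonempty cut, which is impossible. ∎

## 4 Sampling Traces

A layer can have exponentially many partitions. We show that the trace of a bond on a typical layer nevertheless has a description of logarithmic length.

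**Theorem 2.** *For every $\varepsilon>0$, there are a constant $c$ and a randomized polynomial-time procedure that, given a graph from Lemma 1 and an index $\tau$, outputs a partition of $L_\tau$ with the following guarantee. For every bond with $w$ edges, and for all but at most $\varepsilon w$ indices $\tau$, the output equals the trace of the bond with probability at least $m^{-c}$.*

We describe a *decoder* that receives self-delimiting messages from someone who knows the bond. It works on shorter and shorter intervals of levels. A long message always lets it increase the weights of many edges of the bond, which bounds the average message length. In the end, we replace the messages by random bits.

### 4.1 Blocks and Hints

Fix a bond $\delta(X)$ with $w$ edges. With probability $1/2$, we output the trivial partition, which handles unsplit layers. Otherwise, we guess $w$ and the interval from Lemma 1(2). We renumber this interval as $1,\dots,w'$ and clamp all levels to $[1,w'+1]$, which preserves its layers.

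Add a root $o\notin X$ and, for each $\tau$, an edge of level $\tau$ from $o$ to some vertex of $L_\tau$. In this section, cuts include the root edges, while layers, paths, and connected sets refer to the original edges. Put $F=\delta(X)$, so $|F|\le2w$. A set that meets a layer either splits it or contains the end of its root edge. Hence,
$$d(S)\ \ge\ \text{the number of layers met by }S\qquad\text{whenever }o\notin S.\tag{1}$$

Let $\kappa=\lceil56/\varepsilon\rceil$, $M=512\kappa$, and $r_0=5120\kappa M$. We use the sizes $r=r_0,4r_0,16r_0,\dots$, up to the first one that is at least $2w$.

A *block* of size $r$ is an integer interval $B=(a,a+r]$ with $r\mid a$. Unless $r=r_0$, it consists of four *children*. Its *zone* is $(a-3r,a+4r]$, and its *center* is $(a-r,a+2r]$. Let $E(B)$ contain the edges with levels in the zone, and let $\lambda=r/(4M)$.

The *top block* $(0,r]$ of the largest size is *active*. Another block is active if its parent is active, it meets $[1,w']$, and $|F\cap E(B)|\le\kappa r$.

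A *hint* for $B$ selects a *window* $[\alpha,\beta]$ of $r/M$ consecutive integers in each of
$$(a-3r,a-\tfrac52r],\qquad(a-\tfrac32r,a-r],\qquad(a+2r,a+\tfrac52r],\qquad(a+\tfrac72r,a+4r].$$
For each path in the four families $\mathcal P[\alpha,\beta]$, it places a *vote* on the first vertex, predicting whether that vertex is in $X$. The vote has weight $\lambda$ for a one-vertex path and $2/M$ otherwise. The hint is *correct* if its wrong votes weigh at most $\lambda/4$. The top block has the empty hint.

**Lemma 2.** *Let $S\not\ni o$ be connected and meet a layer in the center of $B$. If $|\delta(S)\cap E(B)|<\lambda$ and the votes on $S$ weigh less than $\lambda$, then $\delta(S)\subseteq E(B)$.*

*Proof.* This is trivial for the top block. Otherwise, suppose by symmetry that an edge of $\delta(S)$ has level above the zone. Then $S$ meets $V_{a+2r}^-$ and $V_{a+4r}^+$. Let $[\alpha_1,\beta_1]$ and $[\alpha_2,\beta_2]$ be the last two windows.

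For each of them, $S$ contains no one-vertex member and fewer than $r/8$ other members of the family. By Observation 1 and Menger's theorem, we can delete fewer than $r/8+\lambda$ edges with levels in $(\alpha_i,\beta_i]$ to destroy all $[\alpha_i,\beta_i]$-paths in $G[S]$.

A $[\beta_1,\alpha_2]$-path in $S$ survives both deletions. Its component $S'$ in what remains of $G[S]$ avoids $V_{\alpha_1}^-$ and $V_{\beta_2}^+$. So all edges incident to $S'$ lie in $E(B)$, and $d(S')<\lambda+2(r/8+\lambda)<r$. But $S'$ meets more than $r$ layers, contradicting (1). ∎

### 4.2 Passing Hints to the Children

**Lemma 3.** *Let $B$ be an active block with children. Suppose that the decoder has a correct hint for $B$ and positive weights $\omega$ on $E(B)$ with sum at most $1$. The decoder draws a sample that is good with probability $\Omega(1)$. If it is good, then messages of length $O(1+\operatorname{gain}(B)/\lambda)$ let it compute correct hints for all active children, as well as positive weights $\omega'$ with sum at most $1$. Here,*
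$$\operatorname{gain}(B)=\sum_{e\in F\cap E(B)}\ln\frac{\omega'(e)}{\omega(e)}\ \ge\ 0.$$

*Proof.* Call a path *pure* if it avoids $F$, and let $r'=r/4$. Each window has $M/2$ disjoint possible positions. Thus, $O(1)$ bits specify windows for each active child such that at most $8\kappa r'/M=r'/64$ of its paths are impure. Let $\mathcal P$ be the collection of the paths of all these windows, with multiplicities.

**Predictions:** Form a network on the edges $E(B)$, each of capacity $1$, with a second root $o'$. Turn each vote into an edge whose capacity is its weight. This edge leads to $o'$ if the vote says "in $X$", and to $o$ otherwise. The cut $\Gamma$ around $X\cup\{o'\}$ has capacity at most $\kappa r+\lambda/4\le5\kappa M\lambda$.

Each $P\in\mathcal P$ meets $r'/M=\lambda$ layers in the center of $B$. Separating $P$ from both roots therefore costs at least $\lambda$. Otherwise, the component of the separated side that contains $P$ would contradict Lemma 2 and (1).

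Consequently, for every $\mathcal U\subseteq\mathcal P$, we can fix flows $\varphi_P$, $P\in\mathcal U$, with these properties:

- $\varphi_P$ has value $\lambda$ and runs from $P$ to the roots and the other members of $\mathcal U$.
- Each flow respects the capacities, and their total load is at most twice the capacities.

If $P$ shares a vertex with another member, use a path of length zero there. For the remaining members, apply Fact 2. Contract each of them into a terminal, and merge all other members and both roots into one more terminal.

We *predict* the side of $P$ by the weighted majority of the sides on which $\varphi_P$ ends. If all members of $\mathcal U$ are pure and the prediction is wrong, then at least $\lambda/2$ of $\varphi_P$ crosses $\Gamma$. So at most $20\kappa M$ members are mispredicted, and each of their flows puts load at least $\lambda/4$ on $F$.

**The sample:** Let $\mathcal S$ contain all one-vertex paths of $\mathcal P$, and every other path independently with probability $\pi=2560\kappa M/r'\le1/2$. There are at most $16$ windows and thus at most $16\kappa r$ impure paths. Hence, $\mathcal S$ contains only pure paths with constant probability. Condition on this event. The pure paths are still sampled independently.

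Predict each $P\notin\mathcal S$ using the flows for $\mathcal U=\mathcal S\cup\{P\}$. For a pure $P$, whether this prediction is wrong is independent of whether $P$ is sampled. At most $20\kappa M$ sampled paths are mispredicted, so the expected number of mispredicted pure paths is at most $20\kappa M/\pi=r'/128$. With probability at least $1/2$, there are at most $r'/64$ of them. In this case, $\mathcal S$ is *good*.

Given the true sides of a good sample, each active child receives at most $r'/32$ wrong votes, all of weight $2/M$. So its hint is correct.

**Learning the sides of the sample:** Put $\xi=1/(32\kappa M)$ and $j_0=\lceil(\mathrm e/\xi)^2\rceil$. The decoder works in rounds.

In each round, it orders $\mathcal S$ from back to front. When $j$ paths remain, one of their flows satisfies $\sum_e\omega(e)\varphi_P(e)\le2/j$, where $\varphi_P(e)$ denotes load. That path becomes $P_j$ and is removed.

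The decoder is told the sides of the first $j_0$ paths and predicts the others in order. It is then told the first wrong index $j$, or that there is none, in which case it stops. After a mistake at $j$, it updates
$$\omega(e)\leftarrow\omega(e)\,\frac{1+\xi j\,\varphi_{P_j}(e)}{1+2\xi}$$
and starts a new round. The sum of the weights stays at most $1$. Since loads lie in $[0,1]$, the gain increases by at least
$$\frac\lambda4\ln(1+\xi j)-2\xi\kappa r\ \ge\ \frac\lambda4\bigl(\ln(\xi j)-1\bigr)\ \ge\ \frac\lambda8\ln j.$$
The round needs $O(\log j)$ bits. The gain is bounded, so the process stops, and the claimed length follows. ∎

### 4.3 Proof of Theorem 2

**Total message length:** First consider a *guided* run on all blocks, in which messages are truthful and samples are conditioned to be good. It processes the sizes in decreasing order. For each size, it maintains edge weights such that the edges with levels in any one block weigh at most $1$. Initially, the weights are uniform.

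Each block starts with one seventh of the current weights on its zone. Active blocks apply Lemma 3, and the others change nothing. Every edge lies in seven zones. Its weight for the next size is the geometric mean of its seven resulting weights. The AM–GM inequality preserves the invariant.

The potential $\sum_{e\in F}\ln(1/\omega(e))$ is nonnegative and initially $O(w\log m)$. For each of the $O(\log m)$ sizes, it changes by $|F|\ln7-\frac17\sum_B\operatorname{gain}(B)$. The gains therefore sum to $O(w\log m)$. There are $O(w/r)$ active blocks of size $r$, so
$$\sum_{B\text{ active}}\operatorname{size}(B)\cdot(\text{message length of }B)=O(w\log m).\tag{2}$$

**Most layers are covered:** Suppose that a block containing $\tau\in[1,w']$ is inactive. Then $\tau$ lies in a zone of some length $7r$ holding more than $\kappa r$ edges of $F$. Some subfamily of these zones has the same union and covers no point more than twice. So there are at most $14|F|/\kappa\le\varepsilon w/2$ such indices $\tau$.

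For any other $\tau$, let $B\ni\tau$ have size $r_0$, and guess the $O(1)$ edges of $F\cap E(B)$. This determines $X$ up to complement on each component of $(V\cup\{o\},E(B))$. By Lemma 2 and (1), a component meeting $L_\tau$ contains $o$ or carries votes of weight at least $\lambda$. Since the hint is correct, the trace on $L_\tau$ is determined.

**Removing the messages:** The *cone* of $\tau$ consists of the blocks of each size $r$ within distance $6r$ of $\tau$. It has $O(\log m)$ blocks. A block in the cone depends directly only on blocks of size $4r$ within distance $22r$ of $\tau$. Hence, the cone can be processed alone, with one extra bit per block stating whether it is active.

A block lies in at most $13r$ cones. By (2), all but $\varepsilon w/2$ cones have expected message length $O(\log m)$. For these, the length is $O(\log m)$ with probability at least $1/2$.

Our procedure processes the cone of $\tau$ with unconditioned samples and random message bits. It produces each such short transcript with at least $2^{-O(\log m)}$ times its probability in the guided run. ∎

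## 5 Stable Bonds

Let $\theta=1/1000$. A tight bond $C$ of a layered graph is *stable* if
$$|\delta(S)\cap C|\le(1+\theta)\,|\delta(S)\setminus C|$$
for every $S$ that splits neither $\{s,t\}$ nor $\{u,v\}$.

**Theorem 3.** *There is a randomized polynomial-time algorithm that, given a layered graph having a stable tight bond, returns a tight cut with probability $m^{-O(1)}$.*

We sample a subset of each side of the bond such that both subsets meet every layer. A minimum cut between them is then tight. The main work is to grow these subsets from the terminals.

### 5.1 Growing from the First Layer

Call a set *inner* if it avoids $s$ and $t$. Put
$$\Lambda_X(S)=e(S\cap X,\,V\setminus X),\qquad I_X(S)=e(S\cap X,\,X\setminus S),$$
so that $d(S\cap X)=\Lambda_X(S)+I_X(S)$.

**Lemma 4.** *We are given a graph with levels, vertices $s,t\in L_1$, and positive integers $n\le m$ and $\eta$. Suppose that there are unknown disjoint sets $X_s\ni s$ and $X_t\ni t$ such that, for $X\in\{X_s,X_t\}$ and all inner $S$:*

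- *(a) $X$ meets $L_n$, and $d(X)\le n+\eta$.*
- *(b) $\Lambda_X(S)\le(1+2\theta)I_X(S)$.*
- *(c) $S\cap X$ meets at most $d(S\cap X)$ of the layers $L_1,\dots,L_n$.*
- *(d) $d(S\cap X)\le(1+\theta)d(S)+\eta$.*

*Then in polynomial time and with probability $m^{-O(1)}$, we can find a connected subset of $X_s$ that contains $s$ and meets the first $n-O(\eta)$ layers.*

In this subsection, "layer" means one of $L_1,\dots,L_n$. The *lag* of a vertex is the least integer $j\ge0$ such that the vertex lies in $V_{n-j}^+$. The layer $L_{n-j}$ is said to be *at lag $j$*.

*Pins* are connected sets $P_s\subseteq X_s$ and $P_t\subseteq X_t$ that contain $s$ and $t$, respectively. The lag of a pin is the least lag of its vertices. An *$(h,h')$-link* for $X$ is a random procedure that takes any two pins of lag at most $h'$. It succeeds if it extends the pin in $X$ to a pin of lag at most $h$.

We first construct links, working away from $L_n$, and then apply them in reverse order. There are two kinds of links, and both use a residual network.

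Given pins of lag at most $h'$, compute a maximum flow from the pin in $X$ to the other pin. Here we use the cut condition in the following form, which is part of the setting of Lemma 4: *every cut $\delta(S)$ splits at most $d(S)$ of the layers $L_1,\dots,L_n$.* Both pins meet the first $n-\lfloor h'\rfloor$ layers, so the flow has value at least $n-h'$. By (a) and flow conservation:

- **(R1)** The residual capacity leaving $X$ is at most $h'+\eta$.
- **(R2)** The residual capacity leaving a set $S$ disjoint from the pins is $d(S)$.

Call $\mu\colon V\setminus\{s,t\}\to\mathbb Q_{\ge0}$ *routable* if $\mu(S)\le d(S)$ for all inner $S$.

**Claim 1.** *Let $\mu$ be routable and supported on vertices of lag at most $h$. If $\mu(X)\ge3h'$ and $h'\ge\eta$, then $\mu$ gives an $(h,h')$-link with success probability at least $h'/\mu(V)$.*

*Proof.* By (R2), the supplies $\mu$ can be routed to the union of the pins in the residual network. Choose a random path of this flow, proportionally to its weight, and add it to the pin. By (R1), paths of weight at least $3h'-(h'+\eta)\ge h'$ start in $X$ and never leave it. ∎

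The second kind of link exploits the fact that, by (b) and (d), inner sets expand.

**Claim 2.** *Let $h\ge1000\eta$. Suppose that a known set $Z\subseteq X$ consists of vertices of lag at most $h$ and meets at least $0.95h$ layers. Then $Z$ gives an $(h,1.05h)$-link with success probability at least $1/40$.*

*Proof.* Take a variable $x(v,w)\in[0,1]$ for each orientation of each edge. Let $\Lambda(S)$ be the sum of $x$ over the arcs with tail in $S$. Let $Q$ be defined by
$$\sum_{(v,w)}\operatorname{res}(v,w)\,x(v,w)\le1.06h,\qquad1.99\,\Lambda(S)\le d(S)+\eta\quad\text{for inner }S,$$
where $\operatorname{res}$ is the residual capacity. Separation is a minimum cut computation. By (R1), (b), and (d), the indicator of the arcs leaving $X$ lies in $Q$.

We show that for each $x\in Q$, some path from $Z$ to a pin has $x$-length at most $0.95$. Suppose not. For $\rho\le0.95$, let $S_\rho$ be the ball of radius $\rho$ around $Z$, and let $J(\rho)=\int_0^\rho d(S_\sigma)\,d\sigma$. An arc leaves the ball only for an interval of radii no longer than the arc. So $J(\rho)\le\Lambda(S_\rho)$, and (R2) gives $J(0.95)\le1.06h$.

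By (c) and (d), $d(S_\rho)\ge0.94h$, so $J(0.5)\ge0.47h$. From there on, $J'\ge1.99J-\eta\ge1.98J$. Hence $J(0.95)\ge0.47\,\mathrm e^{0.891}h>1.14h$, a contradiction.

Apply Fact 3 to these paths, with payoff $20(1-x(P))$. At the indicator point, the payoff is at most $20$, and it is positive only if $P\subseteq X$. ∎

The next claim supplies the data for these links. In it, $q_0$ is a sufficiently large constant, and the hidden constants do not depend on $q_0$.

**Claim 3.** *Let $q\ge q_0$ and $h\ge\eta$, and let the terminal in $X$ have lag greater than $h$. Suppose that a known set $Z\subseteq X$ consists of vertices of lag at most $h/q$ and meets at least $h/q^2$ layers. Let $U$ be a set of layers at lags in $[h/q,h]$. With probability $q^{-O(1)}$, we obtain one of the following, and we know which:*

- *a path inside $X$ that meets $\Omega(|U|/\ln q)$ layers of $U$;*
- *an $(h,q^2h)$-link with success probability $q^{-O(1)}$.*

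*Proof.* Take variables $p(v)\in[0,1]$ and, for each edge $vw$, a variable $0\le y(vw)\le\min(p(v),p(w))$. Put $x(v,w)=p(v)-y(vw)$. Define $\Lambda$ as before, and let $I(S)=y(\delta(S))$. The polytope $Q$ requires $p=1$ on $Z$, $p=0$ at the terminal outside $X$, and, for inner $S$,
$$I(S)\ge\tfrac12\Lambda(S),\qquad\Lambda(S)\le2d(S)+\eta,\qquad I(S)\ge\frac h{3q^2}\ \text{ if }S\supseteq Z.$$
Separation again reduces to minimum cuts. By (b)–(d), the indicators of $X$ and of the edges inside $X$ form a point of $Q$.

Let $N=12q^2h$, $\rho_1=1+2\ln(288q^4)$, and $\rho_2=5\rho_1+5$. We use two types of objects.

- A path $P$ that starts at a vertex $v$ and meets at least $|U|/(8\rho_2+1)$ layers of $U$ has payoff $\lceil2\mathrm e^{\rho_2}\rceil\,(p(v)-x(P))$.
- An integral routable $\mu$ on vertices of lag at most $h$, with $\mu(V)\le\lceil N\mathrm e^{\rho_2}\rceil$, has payoff $\sum_v\mu(v)p(v)/N$.

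Given a point of $Q$, we find an object with payoff at least $1$. Give each arc the length $\ell(v,w)=\ln(p(v)/y(vw))$, which is infinite if $y(vw)=0$. Distances are logarithms of rationals, so they can be compared exactly. Let $S_\rho$ be the ball of radius $\rho$ around $Z$. Then $p\ge\mathrm e^{-\rho}$ on $S_\rho$, and arcs of finite length satisfy
$$y(vw)\,\ell(v,w)\le x(v,w)\le p(v)\,\ell(v,w).\tag{3}$$

**Case 1: $S_{\rho_2}$ contains a vertex of lag above $h$.** A shortest path from $Z$ to this vertex meets all layers of $U$. The differences $\ell(w,v)-\ell(v,w)=\ln(p(w)/p(v))$ along it sum to at most $0$. So its length in both directions together is at most $2\rho_2$.

Partition its vertices into at most $8\rho_2+1$ subpaths, each of two-way length at most $1/4$. One of them, $P$, meets enough layers of $U$. If $P$ starts at $v$, then $p\le\mathrm e^{1/4}p(v)$ on $P$. By (3), $x(P)\le p(v)/2$, so its payoff is at least $1$.

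**Case 2: all vertices of $S_{\rho_2}$ have lag at most $h$.** Then all these balls are inner. By (3), $J(\rho)=\int_0^\rho I(S_\sigma)\,d\sigma$ is at most $\Lambda(S_\rho)$. Thus $J'\ge\max(h/(3q^2),J/2)$, which gives $\Lambda(S_{\rho_1})\ge8N$.

Compute a maximum family of edge-disjoint paths from $S_{\rho_1}$ to $\{s,t\}$, and a corresponding minimum cut $\delta(T)$ with $T\supseteq S_{\rho_1}$ inner. The starting vertices of the paths form a routable multiset. So do the ends in $T\cap S_{\rho_2}$ of the edges of $\delta(T)$. If either multiset has $\sum\mu(v)p(v)\ge N$, then we truncate it to the allowed mass. Its payoff stays at least $1$, since $p\ge\mathrm e^{-\rho_2}$ on its support.

Suppose that neither does. The first failure gives $d(T)<N\mathrm e^{\rho_1}$. For $\rho_1\le\rho\le\rho_2$, let $i(\rho)$ be the total $y$-value between $T\cap S_\rho$ and $T\setminus S_\rho$. The second failure gives
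$$i(\rho)\ge I(T\cap S_\rho)-N\ge\tfrac14\Lambda(T\cap S_\rho),$$
because $\Lambda(T\cap S_\rho)\ge8N$. By (3), $K(\rho)=\int_{\rho_1}^\rho i(\sigma)\,d\sigma$ is at most $\Lambda(T\cap S_\rho)$. Hence $K'\ge\max(2N,K/4)$, and
$$\Lambda(T)\ge K(\rho_2)\ge2N\mathrm e^{\rho_1+1}>2d(T)+\eta.$$
This contradicts the definition of $Q$.

Now apply Fact 3 and evaluate at the indicator point. One type of object contributes at least $1/4$ to the expected payoff. If the paths do, then a random object is a path inside $X$ with probability $\Omega(\mathrm e^{-\rho_2})=q^{-O(1)}$. Otherwise, the expectation $\bar\mu$ of the second type (counting paths as zero) is routable and has $\bar\mu(X)\ge N/4=3q^2h$. Then Claim 1 applies. We choose between the two cases by a fair coin. ∎

*Proof of Lemma 4.* Let $h_0=1000q_0\eta$. We may assume $h_0<n$, since otherwise $\{s\}$ suffices.

**Constructing links:** For each of $X_s$ and $X_t$, we maintain a state $(Z,h,q)$ with $Z$ as in Claim 3, $q\in\{q_0,q_0^2,q_0^4,\dots\}$, and $q\le h$. Initially, $Z$ is one guessed vertex of $X\cap L_n$, $h=h_0$, and $q$ is the least allowed value with $q^2\ge h_0$. We stop when $h$ is at least the lag of the terminal. There are three transitions.

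1. Whenever Claim 3 returns a link, record it and move to $(Z,q^2h,q^2)$.
2. If $q>q_0$, apply Claim 3 to the layers at lags in $[h/q,h/\sqrt q]$. A returned path meets $\Omega(h/(\sqrt q\ln q))\ge h/q$ of them. Let $Z'$ consist of its vertices of lag at most $h/\sqrt q$, and move to $(Z',h,\sqrt q)$.
3. If $q=q_0$, apply Claim 3 repeatedly to the layers at lags in $[h/q_0,h]$ that the returned paths have not yet met. Unless transition 1 occurs, at most $h/(100q_0)$ layers remain after $O(1)$ calls. The path vertices of lag at most $h$ then satisfy Claim 2, and we record this link. Those of lag at most $1.05h/q_0$ form a set $Z'$ that meets at least $0.03h/q_0\ge1.05h/q_0^2$ layers. Move to $(Z',1.05h,q_0)$.

Each transition, together with the later use of its link, succeeds with probability $q^{-O(1)}$, or with constant probability when $q=q_0$.

Since $h$ stays below $m^3$, there are $O(\log m)$ transitions of type 3, and $\sum\ln q$ over type 1 is $O(\log m)$. Type 1 raises $\ln q$ by $\ln q$, while type 2 lowers it by $\frac12\ln q$. So the sum over type 2 is also $O(\log m)$. Altogether, the success probability is $m^{-O(1)}$.

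**Applying links:** Start with the pins $\{s\}$ and $\{t\}$. While the larger of their lags is some $g>h_0$, apply to that pin its recorded $(h,h')$-link with $h<g\le h'$. No link is used twice, and both pins end with lag at most $h_0$. ∎

### 5.2 Meeting All Layers

Let $C$ be a stable tight bond with sides $A\ni s,u$ and $B\ni t,v$. We guess which vertex of $L_k$ is $u$. Let $\nu_A$ be the size of a minimum $s$-$u$-cut in $G[A]$. If $s=u$, then this vertex lies in all layers, and we set $\nu_A=0$. Define $\nu_B$ likewise. We guess both numbers.

**Lemma 5.** *With probability $m^{-O(1)}$, we can find connected sets $P_s,P_u\subseteq A$ that contain $s$ and $u$, respectively, and together miss $O(\nu_A)$ layers.*

*Proof.* Assume $\nu=\nu_A>0$. Let $X\ni s$ be a side of a minimum $s$-$u$-cut of $G[A]$. The set $A\setminus X$ is connected, so it meets exactly the layers $L_{j+1},\dots,L_k$ for some $j\ge1$. The cut condition gives $d(A\setminus X)\ge k-j$. Since
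$$d(X)+d(A\setminus X)=k+2\nu,\tag{4}$$
we have $j\ge d(X)-2\nu$. Moreover, $X$ splits $L_1,\dots,L_j$.

Merge $u$ and $v$, keeping loops. This preserves the cut condition. Let $\bar X$ be the complement of $X$. For $Y\in\{X,\bar X\}$ and inner $S\subseteq Y$, stability gives
$$\Lambda_Y(S)\le(1+\theta)I_Y(S)+3\nu.\tag{5}$$
For $Y=X$, apply stability to $S$. For $Y=\bar X$, apply it to $S\cap B$ if $S$ avoids the merged vertex, and to the preimage of $S\cup(A\setminus X)$ otherwise. In each case, the tested cut has at least $\Lambda_Y(S)-\nu$ edges in $C$ and at most $I_Y(S)+\nu$ edges outside $C$.

We remove the additive error by trimming. Choose an inner $W_Y\subseteq Y$ that maximizes $\Lambda_Y(W_Y)-(1+2\theta)I_Y(W_Y)$. The maximum is nonnegative, so (5) gives $d(W_Y)=O(\nu)$. Comparing $W_Y$ with its supersets shows that $Y\setminus W_Y$ satisfies (b). Put $X_s=X\setminus W_X$ and $X_t=\bar X\setminus W_{\bar X}$.

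A subset of $X$ or of $\bar X$ splits each of the first $j$ layers that it meets. This gives (c), and it shows that $W_X$ and $W_{\bar X}$ meet $O(\nu)$ of these layers. Let $L_n$ be the last of these layers that both miss; they both miss $L_1$. Then $n\ge d(X)-O(\nu)$, and (a) holds with $\eta=O(\nu)$.

Finally, apply (5) to $S\setminus Y$ on the side opposite to $Y$. This gives $d(S\cap Y)\le(1+\theta)d(S)+3\nu$, which implies (d).

After guessing $n$, Lemma 4 yields $P_s\subseteq X$ meeting the first $d(X)-O(\nu)$ layers. Reversing the levels yields $P_u\subseteq A\setminus X$ meeting the last $d(A\setminus X)-O(\nu)$ layers. By (4), they miss $O(\nu)$ layers. ∎

*Proof of Theorem 3.* Apply Lemma 5 to both sides, and assume $\nu_A\ge\nu_B$. The known parts of $A$ and of $B$ both meet all but $\gamma=O(\nu_A)$ layers. If $\nu_A>0$, we complete the known part of $A$ as follows.

By the cut condition, a maximum family of edge-disjoint paths from $P_s\cup P_u$ to the known part of $B$ has at least $k-\gamma$ members. As $|C|=k$, at least $k-2\gamma$ of them cross $C$ exactly once. Among those starting in $P_s$, guess one whose crossing edge has the largest level, and add its part before that edge to $P_s$. Do the same for $P_u$ with the smallest level.

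The layers still missed by $P_s\cup P_u$ form an interval $[\alpha_0,\beta_0]$. None of the once-crossing paths crosses at a level in $(\alpha_0,\beta_0]$. So at most $2\gamma$ edges of $C$ have such levels.

We can therefore partition the interval greedily into at most $2\gamma/\nu_A+1=O(1)$ intervals $[\alpha,\beta]$, each with fewer than $\nu_A$ edges of $C$ at levels in $(\alpha,\beta]$. The graph $G[A]$ has $\nu_A$ edge-disjoint $s$-$u$-paths. By Observation 1, some member of each $\mathcal P[\alpha,\beta]$ lies in $A$. We guess the intervals and these members. Now the known part of $A$ meets all layers.

Repeat this for $B$, now with $\gamma=O(\nu_B)$. A minimum cut between the two known parts has at most $k$ edges and splits all layers. Hence, it is tight. ∎

## 6 The Algorithm

### 6.1 Unit Prices

It remains to combine the two procedures. A violation of stability yields a bond that has the same trace as the optimum on many layers. Theorem 2 then samples one of these traces.

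*Proof of Theorem 1.* For $k=2,3,\dots,m$ and each edge $f$ whose value is not yet known, we build the layered graph of Lemma 1 and search for a tight cut. One exists exactly if $D(f)=k$. It suffices to find one with probability $1-m^{-3}$.

**Dynamic program:** Take $c$ from Theorem 2 for $\varepsilon=\theta/3$. For each layer, list the nontrivial partitions obtained in polynomially many runs of that procedure. Also list the nontrivial partitions of $L_1$ and $L_k$.

Consider listed partitions of $L_\tau$ and $L_{\tau'}$, where $\tau<\tau'$, and numbers $1\le k^-,k^+\le k$. We build a graph $H$ as follows.

1. Take both layers and the edges with levels in $(\tau,\tau']$.
2. Merge the two classes of the first partition into $s$ and $t$, and those of the second into $u$ and $v$.
3. Add $k^-$ edges $st$ of level $1$ and $k^+$ edges $uv$ of level $k+1$.

Run Theorem 3 on $H$ polynomially often. Keep each returned cut that induces the two partitions and splits all layers between them. It gives an arc from the first partition to the second. The cost of this arc is the number of cut edges with levels in $(\tau,\tau']$.

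Compute a cheapest path from the partition of $L_1$ to that of $L_k$. The cuts along it agree on the shared layers, so together with $e_1$ and $f$ they form a cut of $G$ that splits all layers. If the path costs at most $k-2$, then this cut is tight.

**Correctness:** Let $C$ be a tight bond. Call $\tau$ *likely* if $\tau\in\{1,k\}$ or if the trace of $C$ on $L_\tau$ is sampled with probability at least $m^{-c}$. With high probability, the traces at all likely indices are listed.

Let $\tau<\tau'$ be consecutive likely indices. Build $H$ from the traces of $C$, with $k^-$ and $k^+$ counting the edges of $C$ of level at most $\tau$ and above $\tau'$. Up to loops, $H$ arises from $G$ by merging each side of $C$ within $V_\tau^-$ and within $V_{\tau'}^+$. Its layers are the images of those of $G$. So $H$ is layered, and $C$ is a tight bond of $H$.

Suppose that $C$ is not stable in $H$. A violating cut lifts to a cut of $G$ whose levels all lie in $(\tau,\tau']$. One of its bonds, $C'$, satisfies $|C'\cap C|>(1+\theta)|C'\setminus C|$. Thus,
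$$g=|C'\cap C|-|C'\setminus C|>\frac\theta{2+\theta}\,|C'|>\varepsilon|C'|.$$
The cut $C\mathbin\triangle C'$ has $k-g$ edges, so it leaves at least $g$ layers unsplit. On these layers, $C$ and $C'$ have the same trace. By Theorem 2 applied to $C'$, one of their indices is likely.

But $C'$ splits these layers, so by Lemma 1(1) their indices lie strictly between $\tau$ and $\tau'$. This is a contradiction.

Therefore, Theorem 3 applies to $H$. With high probability, it provides an arc that costs no more than the corresponding part of $C$. These arcs form a path of cost at most $k-2$. We verify the final solution before returning it. ∎

### 6.2 Other Prices and Goals

In the priced variant, edges have nonnegative integer prices, and we minimize the total price of the deleted edges. In the *three-terminal connectivity-preserving cut* problem [7, 8], we must separate $t$ from $s_1$ and $s_2$ while keeping $s_1$ and $s_2$ connected.

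**Corollary 1.** *Both priced problems have randomized exact algorithms with running time polynomial in the input size and the largest price. They also have randomized $(1+\varepsilon)$-approximations with running time polynomial in the input size and $1/\varepsilon$.*

*Proof.* For the three-terminal problem, add an edge of price $0$ from $t$ to every other vertex. The bonds through the new edges $ts_1$ and $ts_2$ are exactly the cuts around connected sets that contain $s_1,s_2$ and avoid $t$. So both problems ask for a cheapest bond through two edges.

Replace every other edge of price $p$ by $(m+1)p+1$ parallel edges. A smallest bond is then a cheapest one, and Theorem 1 applies.

For the approximation, try every value $p^*$ for the largest price paid in an optimal solution. If $p^*=0$, replace all positive prices by $1$. Otherwise, replace each price $p\le p^*$ by $\lceil mp/(\varepsilon p^*)\rceil$, and each larger price by $m\lceil m/\varepsilon\rceil+1$. Solving the new instance exactly loses at most $\varepsilon p^*$. ∎

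## 7 Conclusion

We showed that Network Diversion on undirected graphs is solvable in randomized polynomial time. The layers turn the connectivity requirement into the requirement to split a sequence of separators. An optimal bond then decomposes into stable parts along layers whose traces can be sampled.

Several questions remain. First, can the algorithm be derandomized, and is there one with a small exponent? Second, our layers rely on the freedom to connect $s$ to either end of $b$. Prescribing the end gives Two-Sets Cut-Uncut with two terminal pairs [1, 3], which our method does not cover. Finally, it would be interesting to extend the result to shortest circuits through two elements of a regular matroid.

## References

1. M. Bentert, P. G. Drange, F. V. Fomin, P. A. Golovach, T. Korhonen. Two-sets cut-uncut on planar graphs. ICALP 2024.
2. M. Bentert, P. G. Drange, F. V. Fomin, S. Simonnes. Planar network diversion. SEA 2025.
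3. M. Bentert, F. V. Fomin, F. Hauser, S. Saurabh. The parameterized complexity landscape of two-sets cut-uncut. arXiv:2408.13543.
4. R. Carr, S. Vempala. Randomized metarounding. *Random Structures & Algorithms* 20, 2002.
5. C. A. Cullenbine, R. K. Wood, A. M. Newman. Theoretical and computational advances for network diversion. *Networks* 62, 2013.
6. N. D. Curet. The network diversion problem. *Military Operations Research* 6, 2001.
7. Q. Duan. An $O(\log n)$-approximation for three-terminal reachability-preserving minimum edge cut. arXiv:2607.20114.
8. Q. Duan, J. Xu. On the connectivity preserving minimum cut problem. *Journal of Computer and System Sciences* 80, 2014.
9. T. Gavenčiak, D. Král', S. Oum. Deciding first order logic properties of matroids. arXiv:1108.5457.
10. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
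11. D. Haussler, N. Littlestone, M. K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. *Information and Computation* 115, 1994.
12. D. R. Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. SODA 1993.
13. T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *Journal of the ACM* 46, 1999.
14. J. Li, D. Nanongkai, D. Panigrahi, T. Saranurak. Near-linear time approximations for cut problems via fair cuts. SODA 2023.
15. N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988.
16. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
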